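# Counting dimensions of $L$-harmonic functions without uniform ellipticity

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The subject of this article is the number of linearly independent solutions of polynomial growth of an equation
$$Lu=\operatorname{div}(A(x)\nabla u)=0$$
on $\mathbb R^n$, $n\ge2$. The measurable matrix $A$ need not be symmetric, bounded, or uniformly positive. Its ellipticity is described by measurable functions $0<\lambda(x)\le\Lambda(x)<\infty$ such that
$$\lambda|\xi|^2\le A\xi\cdot\xi,\qquad |A\xi|^2\le\Lambda\,A\xi\cdot\xi,\qquad \Lambda,\lambda^{-1}\in L^1_{\rm loc}.\tag{0.1}$$
For symmetric $A$, the two inequalities say that $\lambda I\le A\le\Lambda I$.

Let $\mathcal X$ consist of the $u\in W^{1,1}_{\rm loc}$ for which $\Lambda u^2+A\nabla u\cdot\nabla u$ is locally integrable. We call $u\in\mathcal X$ *$L$-harmonic* if $\int A\nabla u\cdot\nabla\varphi$ exists and vanishes for all compactly supported $\varphi\in\mathcal X$. Our upper bounds use only the test functions $\chi$ and $\chi u$, with $\chi$ a Lipschitz cutoff. They therefore apply to any vector space in $\mathcal X$ whose members pass these tests.

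Write $B(r)=\{|x|<r\}$. Let $\mathcal H_d(L)$ be the space of $L$-harmonic functions with
$$\int_{B(r)}\Lambda u^2=O\Big(r^{2d}\int_{B(r)}\Lambda\Big)\qquad(r\to\infty),$$
and let $h_d(L)$ be its dimension. This space contains every solution with $|u|=O(|x|^d)$. For uniformly elliptic $L$ it contains no others.

We first recall what is known. For periodic uniformly elliptic coefficients, Avellaneda–Lin [A-Ln] and Moser–Struwe [M-S] showed that $h_d(L)$ equals the Euclidean number $h_d(\Delta)\sim\frac2{(n-1)!}d^{n-1}$. For general uniformly elliptic coefficients, the bound $h_d(L)\le Cd^{n-1}$ is due to Li [L]; see also Colding–Minicozzi [C-M]. Li and Wang [L-W] then proved, for symmetric uniformly elliptic $A$, that
$$\sum_{i=1}^dh_i(L)\le\Big(\frac{\Lambda_\infty}{\lambda_\infty}\Big)^{n-1}\frac2{n!}(d+2n)^n,\tag{0.2}$$
where $\Lambda_\infty$ and $\lambda_\infty$ are the upper limit of $\Lambda$ and the lower limit of $\lambda$ at infinity. There is a good reason to consider the sum. For each $c<9/4$ and each large integer $d$, the preprint [O] gives metrics on $\mathbb R^3$, arbitrarily close to the Euclidean one, with $h_d\ge c(d+1)^2$.

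Without uniform ellipticity, the usual substitute for $\Lambda_\infty/\lambda_\infty$ is
$$K_{p,q}=\limsup_{r\to\infty}\Big(\frac1{|B(r)|}\int_{B(r)}\Lambda^p\Big)^{1/p}\Big(\frac1{|B(r)|}\int_{B(r)}\lambda^{-q}\Big)^{1/q},\qquad1\le p,q\le\infty.$$
Improving on Trudinger [T], Bella and Schäffner [B-Sc] proved the Harnack inequality and the Liouville theorem for bounded solutions when $p,q>1$ and $\frac1p+\frac1q<\frac2{n-1}$. Armstrong, Avelin, Kuusi and Turpeinen [A-A-K-T] showed that for $n\ge3$ and $1<p,q<\infty$, local boundedness and the Harnack inequality fail when $\frac1p+\frac1q=\frac2{n-1}$. For degenerate ergodic coefficients, a first order Liouville theorem was obtained in [B-F-O].

We will replace the constant in (0.2) by one that depends only on the distributions of $\Lambda$ and $\lambda$ on spheres. Give $\partial B(t)$ its normalized area. Let $\Lambda_t^\downarrow$ be the nonincreasing rearrangement of $\Lambda|_{\partial B(t)}$ on $(0,1)$, let $\lambda_t^\uparrow$ be the nondecreasing rearrangement of $\lambda|_{\partial B(t)}$, and put $\bar\Lambda_t(s)=s^{-1}\int_0^s\Lambda^\downarrow_t$. For $n\ge4$, define
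$$W(t)=\int_0^1\bigg(\frac{\Lambda_t^\downarrow(s)}{\lambda_t^\uparrow(s)}\bigg)^{\frac{n-1}2}ds.$$
In low dimensions, fix any $\varepsilon_0\in(0,1]$ and define
$$W(t)=\max\bigg\{\int_0^1\frac{\Lambda_t^\downarrow}{\lambda_t^\uparrow},\ \varepsilon_0\int_0^1\frac{\bar\Lambda_t}{\lambda_t^\uparrow}\bigg\}\quad(n=3),\qquad W(t)=\bigg(\int_0^1\Lambda_t^\downarrow\int_0^1\frac1{\lambda_t^\uparrow}\bigg)^{1/2}\quad(n=2).$$
In all cases $1\le W(t)\le\infty$. The constant at infinity, $W_\infty$, is given by
$$W_\infty^{-\frac1{n-1}}=\limsup_{r\to\infty}\frac1{\ln r}\int_1^rW(t)^{-\frac1{n-1}}\,\frac{dt}t.\tag{0.3}$$
Our main result (Theorem 6) is that if $W_\infty<\infty$ and $\int_{B(r)}\Lambda$ grows at most polynomially, then
$$\sum_{i=1}^dh_i(L)\le W_\infty\,\frac2{n!}\,d^n+o(d^n).\tag{0.4}$$

In the setting of [L-W] one has $W_\infty\le(\Lambda_\infty/\lambda_\infty)^{(n-1)/2}$, so the exponent in (0.2) is halved. Beyond that setting, (0.4) is optimal in two senses.

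First, let $n\ge3$ and prescribe any distributions with $\lambda\le1\le\Lambda$, the same on all spheres. Then $\int_0^1(\Lambda^\downarrow/\lambda^\uparrow)^{(n-1)/2}$ is the best constant when $W$ is finite, and no bound of order $d^n$ holds when $W$ is infinite (Theorem 8).

Second, (0.4) holds with the sharp constant $K_{p,q}^{(n-1)/2}$ whenever
$$\frac1p+\frac1q\le\frac2{n-1},\qquad(n,p,q)\ne(3,1,\infty)\tag{0.5}$$
(Corollary 7). This includes the critical line, where the Harnack inequality can fail. For every $(n,p,q)$ outside (0.5), even the bounded solutions can form an infinite-dimensional space (Theorem 9).

As in [L-W], we differentiate the determinant of the Dirichlet form and estimate the derivative by eigenvalues on spheres. We separate the normal flux from the tangential gradient, as Piccinini and Spagnolo [P-S] did for a single solution in the plane. The main difficulty is that $r$ tends to infinity before $d$ does. A Weyl law on each sphere is therefore not enough. We need one for limits of spectra along sequences of coefficients that may oscillate and concentrate (Proposition 5).

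The tools are the level set method of Maz'ya [M], the covering and bracketing methods of Birman–Solomyak [B-So] and Rozenblum [R], and rescaling in the manner of Lions [Lo] and Solimini [Sl]. The extra integral for $n=3$ is a two-weight form of the $L\log L$ condition of Solomyak [So].

## 1. Weighted forms on a manifold

Put $m=n-1$. In this section $M$ is the unit sphere $S^m$, an open cube in $\mathbb R^m$, or, if $m\ge2$, all of $\mathbb R^m$. A *ball* is an open metric ball of $M$, so a bounded $M$ is itself a ball. The mean of $u$ over $V$ is written $u_V$.

A *weight* is a positive semidefinite field
$$G=\begin{pmatrix}\alpha&b^T\\ b&R\end{pmatrix}$$
on $\mathbb R\oplus TM$, integrable on bounded sets. When $m=2$, we allow $R$ to be a measure without atoms, and we write $R=R_a+R_s$ for its Lebesgue decomposition. Otherwise $R_s=0$. Let $\rho=\rho_a+\rho_s$ be the operator norm of $R$.

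For $z=(f,u)\in L^1_{\rm loc}\times BV_{\rm loc}$ and $U$ open, set
$$E_U(z)=\sup_{(\phi,X)\in C_c(U)}\Big\{2\int(f\phi+X\cdot\nabla u)-\int(\alpha\phi^2+2\phi\, b\cdot X+RX\cdot X)\Big\}.$$
This is the integral over $U$ of the quadratic form $G^{-1}$ evaluated on $(f,\nabla u)$, with densities taken with respect to any dominating measure. It is lower semicontinuous under simultaneous weak convergence of $G$ and $z$. We call $z$ a *pair* if $E(z)=E_M(z)$ is finite. Taking $X=0$ or $\phi=0$ shows that
$$\int_U\frac{f^2}\alpha\le E_U(z),\qquad\nabla u=\psi\rho\ \text{ with }\int_U|\psi|^2d\rho\le E_U(z).\tag{1.1}$$

We will compare $E$ with the form
$$F(z)=\int_Mfu.$$
If $\Phi$ is a change of variables with Jacobian $J$, and $\kappa>0$, then $E$, $F$ and $\int\alpha^{m/2}\sqrt{\det R_a}$ are invariant under
$$\tilde u=\kappa u,\quad\tilde f=\kappa^{-1}Jf,\quad\tilde\alpha=\kappa^{-2}J\alpha,\quad\tilde b=D\Phi^Tb,\quad\tilde R=\kappa^2J^{-1}D\Phi^TR\,D\Phi,\tag{1.2}$$
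where $u,f,\alpha,b,R$ are composed with $\Phi$.

For $g\ge0$ on $U$, let $g^*$ be its nonincreasing rearrangement on $(0,\infty)$. A singular part of $g$ is recorded in $g^*$ as a point mass at $0$. Put $g[0]=0$ and, for $s>0$,
$$g[s]=s\,g^{**}(s)=\int_0^sg^*=\sup\Big\{\int\varphi g:\ \varphi\in C_c(U),\ 0\le\varphi\le1,\ \int\varphi<s\Big\}.$$
For $m\ge2$, with rearrangements taken on $U$, define
$$\mathcal M(U)=\int_0^\infty(\alpha^{**}\rho^*)^{m/2}ds,\qquad\mathcal R_U(s)=\int_0^\infty(s+\tau)^{\frac2m-2}\rho^*(\tau)\,d\tau.$$
The singular part contributes $\|\alpha\|_{L^\infty(U)}\rho_s(U)$ to $\mathcal M(U)$. Since
$$\mathcal M(U)=\int_0^\infty\rho^{m/2}\Big[\,\big|\{(\alpha^{**})^{m/2}>y\}\big|\,\Big]dy,$$
the formula for $g[s]$ and Fatou's lemma show that $\mathcal M(U)$ is lower semicontinuous under weak convergence of weights. For $m=1$ we put $\mathcal M(U)=\int_U(\alpha+\rho)$. We always assume that $\mathcal M(M)<\infty$, and that $\alpha\not\equiv0$ if $M=\mathbb R^m$.

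For $m\ge2$ we have
$$s^{2/m}\alpha^{**}(s)\rho^{**}(s)\le\mathcal M(U)^{2/m},\qquad\alpha[s]\,\mathcal R_U(s)\le C\mathcal M(U)^{2/m}.\tag{1.3}$$
The first inequality follows from $\alpha^{**}(s)\rho[s]\le\int_0^s\alpha^{**}\rho^*$ and Hölder's inequality. For $m=2$, the second follows from $\alpha[s]\le(s+\tau)\alpha^{**}(\tau)$. For $m\ge3$, it follows from the first, because splitting the integral at $\tau=s$ gives
$$\mathcal R_U(s)\le Cs^{\frac2m-1}\rho^{**}(s)\qquad(m\ge3).\tag{1.4}$$

LEMMA 1. *For every ball $U$ and every pair $z$,*
$$\int_U|f|\,|u-u_U|\le C\mathcal M(U)^{1/m}E_U(z).\tag{1.5}$$
*If $m\ge2$ and $V\subset U$ has positive measure, then also*
$$\Big(\frac1{|V|}\int_V|u-u_U|\Big)^2\le C\mathcal R_U(|V|)\,E_U(z).\tag{1.6}$$
*The constants depend only on $m$.*

*Proof.* By (1.1), the estimate (1.5) follows from
$$\int_U\alpha|u-u_U|^2\le C\mathcal M(U)^{2/m}E_U.\tag{1.7}$$
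For $m=1$ this is clear, since $(\operatorname{osc}_Uu)^2\le\rho(U)E_U$.

Let $m\ge2$. Our balls are John domains with a uniform constant, so they satisfy a uniform relative isoperimetric inequality. Subtract a median from $u$ and let $v=u_+$. Put $s_k=2^{-k}|U|$ and $y_k=v^*(s_k)$, so that $y_1=0$.

By the coarea formula, the truncation of $v$ between $y_k$ and $y_{k+1}$ has variation measure $\varphi_k|\nabla u|$, where $\varphi_k\ge0$ and $\sum\varphi_k\le1$. We may take $\varphi_k=0$ Lebesgue almost everywhere outside $\{v>y_k\}$. For $y_k<y<y_{k+1}$, the set $\{v>y\}$ has measure between $s_{k+1}$ and $s_k$. The isoperimetric inequality and (1.1) give
$$y_{k+1}-y_k\le Cs_k^{\frac1m-1}\int\varphi_k|\psi|\,d\rho\le Cr_k^{1/2}x_k,$$
where
$$r_k=s_k^{\frac2m-2}\int\varphi_k\,d\rho,\qquad x_k^2=\int\varphi_k|\psi|^2d\rho,\qquad\sum x_k^2\le E_U.$$
The function $\sum_{l\le k}s_l^{2/m-2}\varphi_l$ is everywhere at most $s_k^{2/m-2}$, and its rearrangement is at most $C(s_k+\tau)^{2/m-2}$. Hence $\sum_{l\le k}r_l\le C\mathcal R_U(s_k)$.

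The Schwarz inequality now gives $v^*(s)^2\le C\mathcal R_U(s)E_U$. The same bound holds for $v^{**}$, because $\mathcal R_U(\kappa s)\le\kappa^{2/m-2}\mathcal R_U(s)$ for $\kappa\le1$.

Next we use the weighted Hardy inequality [Mu],
$$\sum_ka_k\Big(\sum_{l\le k}r_l^{1/2}x_l\Big)^2\le4\sup_k\Big(\sum_{l\ge k}a_l\Big)\Big(\sum_{l\le k}r_l\Big)\sum_lx_l^2,$$
with $a_k=\int_{s_{k+1}}^{s_k}\alpha^*$. Together with (1.3), it gives
$$\int_U\alpha v^2\le\sum a_ky_{k+1}^2\le C\mathcal M(U)^{2/m}E_U.$$
The same estimates hold for $u_-$. In particular $u_U^2\le C\mathcal R_U(|U|)E_U$, and by (1.3) we may replace the median by the mean. This proves (1.6) and (1.7). $\square$

On $\mathbb R^m$, (1.3) shows that $\mathcal R_M(s)$ is finite, and so it tends to $0$ as $s\to\infty$. By (1.6), the means of $u$ over bounded sets $V$ have a limit $u(\infty)$ as $|V|\to\infty$. *From now on, pairs on $\mathbb R^m$ are required to satisfy $u(\infty)=0$.* Exhaustion by balls then proves (1.5) for half-spaces and for $\mathbb R^m$, with the convention $u_U=0$. On any $M$, a pair with $u_M=0$ is called *centered*.

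LEMMA 2. *There is a measure $\mu$, with singular part $\|\alpha\|_\infty\rho_s$, such that $\mathcal M(U)\le\mu(U)$ for all open $U$ and $\mu(M)\le C\mathcal M(M)$.*

*Proof.* We may assume $m\ge2$. For functions $g,h\ge0$ rearranged on $U$, and $0<\kappa\le1$,
$$\int_0^\infty g^*(\kappa s)h^*(s)\,ds=\int_0^\infty\!\!\int_0^\infty\min\big\{\kappa^{-1}|U\cap\{g>x\}|,\ |U\cap\{h>y\}|\big\}\,dx\,dy.$$
For each $(x,y)$, replace the minimum by the entry that is smaller when $U=M$. This gives an absolutely continuous measure which majorizes the left side, with equality for $U=M$.

If $m=2$, take $g=\alpha$ and $h=\rho_a$, integrate over $\kappa\in(0,1)$, and add $\|\alpha\|_\infty\rho_s$. If $m\ge3$, then $\alpha^{**}\rho^*\le(\alpha^*\rho^*)^{**}$, and Hardy's inequality in $L^{m/2}$ gives
$$\int(\alpha^*\rho^*)^{m/2}\le\mathcal M(U)\le C\int(\alpha^*\rho^*)^{m/2}.\tag{1.8}$$
So it suffices to take $\kappa=1$, $g=\alpha^{m/2}$, $h=\rho^{m/2}$. $\square$

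Let $N(\beta;M)$ be the positive index of $F-\beta E$, that is, the largest dimension of a space of pairs on which this form is positive definite. Put
$$\nu(M)=\limsup_{\beta\to0}\beta^mN(\beta;M).$$
We use the same notation on images of cubes under diffeomorphisms defined near their closures. The positive index is subadditive under sums of forms, and it drops by at most $k$ on a subspace of codimension $k$.

LEMMA 3. (a) *For each $\beta>0$, the space of centered pairs has a subspace of codimension at most $C\beta^{-m}\mathcal M(M)$ on which $|F|\le\beta E$. Thus $N(\beta;M)\le1+C\beta^{-m}\mathcal M(M)$, and the term $1$ can be omitted on $\mathbb R^m$.*

(b) *Let $P_1,P_2,\dots\subset M$ be disjoint images of cubes which cover $M$ up to a set that is null for volume and for $\rho_s$. Then $\nu(M)\le\sum\nu(P_i)$.*

*Proof.* Let $Y\subset M$ be a Borel set and let $0<\delta<\mu(M)$. On $\mathbb R^m$, first cover the exterior of a large cube by $2m$ half-spaces of $\mu$-measure at most $\delta$.

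Around each remaining point of $Y$, take the largest ball with $\mu$-measure at most $\delta$. Its radius is positive, as $\mu$ has no atoms, and its closure has measure at least $\delta$. By the Besicovitch covering theorem, we can select balls $U_i$ whose closures cover these points and fall into $C$ disjoint families. Their number is at most $C\mu(\bigcup\bar U_i)/\delta$. By (1.5),
$$\int_Y|fu|\le C\delta^{1/m}E(z)\qquad\text{if all }u_{U_i}=0.\tag{1.9}$$
Taking $Y=M$ and $\delta=(\beta/C)^m$ proves (a). If this $\delta$ is at least $\mu(M)$, we use (1.5) with $U=M$ instead.

For (b), add to $\mu$ a positive, continuous, integrable density. Given $\varepsilon\in(0,1)$, choose $k$ and a compact set $Z\subset P_1\cup\dots\cup P_k$ with $\mu(M\setminus Z)<\varepsilon^{m+1}$. Let $Y=M\setminus(P_1\cup\dots\cup P_k)$. A ball centered in $Y$ whose closure meets $Z$ has $\mu$-measure bounded below. So for small $\delta$, all $\bar U_i$ avoid $Z$. With $\delta=(\varepsilon\beta/C)^m$, (1.9) yields
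$$N(\beta;M)\le\sum_{i\le k}N((1-\varepsilon)\beta;P_i)+C\varepsilon\beta^{-m}$$
for small $\beta$. Let $\beta\to0$ and then $\varepsilon\to0$. $\square$

## 2. Eigenvalue asymptotics for a single weight

Let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$, and put $c_m=\omega_m(4\pi)^{-m}$. Then $c_m|S^m|=2^{1-m}/m!$. The next bound involves neither $b$, which will come from the antisymmetric part of $A$, nor $R_s$.

LEMMA 4. *Every weight satisfies*
$$\nu(M)\le c_m\int_M\alpha^{m/2}\sqrt{\det R_a}.$$

*Proof.* Suppose first that $G$ is constant on the unit cube $Q_0$. Adding a small multiple of the identity can only increase $N$, so we may assume $G>0$. With $\zeta=R^{-1}b$ and $w=\alpha-b\cdot\zeta\in(0,\alpha]$, we have
$$E=\int w^{-1}(f-\zeta\cdot\nabla u)^2+R^{-1}\nabla u\cdot\nabla u.$$
Writing $fu=u(f-\zeta\cdot\nabla u)+\frac12\zeta\cdot\nabla u^2$, we obtain
$$F-\beta E\le\frac\alpha{4\beta}\int u^2+\frac{|\zeta|}2\int_{\partial Q_0}u^2-\beta\int R^{-1}\nabla u\cdot\nabla u.$$
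Divide $Q_0$ into cubes of side about $\kappa\beta$, and require $u$ to have mean zero on those touching $\partial Q_0$. These are $O(\beta^{1-m})$ conditions, and they imply $\int_{\partial Q_0}u^2\le C\kappa\beta\int|\nabla u|^2$. Given $\varepsilon>0$, if $\kappa$ is small, then $F>\beta E$ forces
$$(1-\varepsilon)\int R^{-1}\nabla u\cdot\nabla u<\frac\alpha{4\beta^2}\int u^2.$$
Weyl's law for the Neumann problem proves the lemma in this case.

We next claim that for any weight on a cube $Q$,
$$\nu(Q)\le c_m\int_Q\alpha^{m/2}\sqrt{\det R_a}+C\mu_s(Q),\tag{2.1}$$
where $\mu=\mu_a+\mu_s$ is given by Lemma 2. Choose $\beta_j\to0$ realizing $\nu(Q)$ and fix a positive integer $T$. Divide $Q$ into equal cubes of side $h_j$, with $h_j/\beta_j\to T$. Let $Q_j(x)$ be the cube containing $x$, and put $n_j(x)=N(\beta_j;Q_j(x))$. Then
$$N(\beta_j;Q)\le h_j^{-m}\int_Qn_j,\qquad n_j(x)\le1+C\beta_j^{-m}\mu(Q_j(x)).$$
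The means of $\mu_a$ over $Q_j(x)$ converge in $L^1$. Fatou's lemma, applied to $n_j-C\beta_j^{-m}\mu_s(Q_j(x))$, therefore gives
$$\nu(Q)\le\int_QT^{-m}\limsup_jn_j(x)\,dx+C\mu_s(Q).\tag{2.2}$$
The integrand is at most $1+C\mu_a(x)$ almost everywhere.

Rescale $Q_j(x)$ to $Q_0$, keeping the values of $G$ and $f$ and dividing $u$ by $h_j$. This replaces $\beta_j$ by $\beta_j/h_j$. For almost every $x$, the rescaled weights converge in total variation to the constant $G(x)$, and the rescaled measures $h_j^{-m}\mu$ converge in total variation to a constant density.

Let $z_j=(f_j,u_j)$ be centered pairs for these weights, with bounded energies. By (1.1), the $f_j$ are uniformly integrable and the $u_j$ are bounded in $BV$. Along a subsequence, $f_j\to f$ weakly in $L^1$ and $u_j\to u$ strongly in $L^1$. By (1.5), on a fixed fine subdivision $\{Q'\}$, the sum $\sum u_{Q'}\int_{Q'}f$ approximates $F$ as closely as we wish, both in the limit and uniformly for large $j$. Hence $F(z_j)\to F(f,u)$.

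Suppose $n_j(x)\ge k+1$ infinitely often. Apply this to $k$ centered $E$-orthonormal pairs in a positive subspace. We obtain pairs $z(a)$, linear in $a\in\mathbb R^k$, with $F(z(a))\ge|a|^2/T$ and $E(z(a))\le|a|^2$. Thus
$$\limsup_j n_j(x)\le1+N\big((T+1)^{-1};Q_0\big),$$
where the last index refers to the weight $G(x)$. Let $T\to\infty$ in (2.2). Fatou's lemma and the constant case prove (2.1).

We now remove the term $\mu_s(Q)$. We may assume that $m=2$ and $\rho_s\ne0$, so that $\alpha$ is bounded. Alberti's theorem [A] states that the singular part of the derivative of a vector-valued $BV$ function has a density of rank one. Choose countably many pairs whose densities $\psi$ are dense in $L^2(\rho_s)$ among the densities of all pairs, and apply the theorem to any two of them. It follows that there is a Borel unit vector field $e$ to which every $\psi$ is parallel $\rho_s$-almost everywhere. Replacing $R_s$ by $(e\otimes e)\rho_s$ does not increase the energy of any pair, so we may make this replacement.

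Fix $\kappa>0$. We can cover $Q$, as in Lemma 3(b), by rectangles $P_i$ with the following properties. The sides of $P_i$ are parallel to unit vectors $e_i,e_i^\perp$, their lengths are in the ratio $\kappa^2:1$, and
$$\sum_i\int_{P_i}|e-e_i|^2d\rho_s\le\kappa^4.$$
Indeed, approximate $e$ by a unit field that is constant on the squares of a fine grid, and exhaust each square by dyadic rectangles. All grids can be translated so that their lines are $\rho_s$-null.

The linear map $\Phi$ with $\Phi e_i=\kappa e_i$ and $\Phi e_i^\perp=\kappa^{-1}e_i^\perp$ preserves area and sends a square onto $P_i$. Pulling back by $\Phi$ leaves the values of $\alpha$ unchanged, and the singular mass becomes
$$\int_{P_i}|\Phi e|^2d\rho_s\le\kappa^2\rho_s(P_i)+\kappa^{-2}\int_{P_i}|e-e_i|^2d\rho_s.$$
Apply (2.1) on these squares and sum by Lemma 3(b). The total error is at most $C\|\alpha\|_\infty\kappa^2(\rho_s(Q)+1)$, which tends to $0$ with $\kappa$.

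This proves the lemma on cubes. For $\mathbb R^m$, apply Lemma 3(b) to a suitably translated unit grid. For $S^m$, use the stereographic image of such a grid and (1.2). $\square$

## 3. Sequences of weights on the sphere

The centered pairs on $S^m$ form a Hilbert space with squared norm $E$. Completeness follows from (1.1) and lower semicontinuity. By Lemmas 1 and 3, $F$ is a compact form on this space. Let $\beta_1(G)\ge\beta_2(G)\ge\cdots$ be its positive eigenvalues, followed by zeros if there are finitely many. Lemma 3 gives
$$i\,\beta_i(G)^m\le C\mathcal M(S^m).\tag{3.1}$$

Fix a constant $C_0$. A weight on $S^m$ without singular part is called *normalized* if
$$\int_0^\infty(\alpha^*\rho^*)^{m/2}\le|S^m|\quad\text{and}\quad\mathcal M(S^m)\le C_0$$
when $m\ge2$, and if $\int\alpha\le2\pi$ and $\int\rho\le2\pi$ when $m=1$. Constants may now depend on $C_0$.

PROPOSITION 5. *Let $G_j$ be normalized weights such that $\beta_i(G_j)\to\beta_i$ for every $i$. Then*
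$$\limsup_{i\to\infty}i\,\beta_i^m\le\frac{2^{1-m}}{m!}.$$

*Proof.* We may assume that all $\beta_i$ are positive. With $k(\beta)=\#\{i:\beta_i>\beta\}$, we must show that $\limsup_{\beta\to0}\beta^mk(\beta)\le c_m|S^m|$.

For a finitely supported sequence $a$ and large $j$, let $z_j(a)=(f_j,u_j)$ be the combination of orthonormal eigenvectors of $G_j$ with coefficients $a_i$. Then
$$E(z_j(a))=|a|^2,\qquad F(z_j(a))\to\sum\beta_ia_i^2.$$
We will pass to subsequences countably many times, and always retain a diagonal subsequence.

If $m=1$, reparametrize the circle, keeping its length, so that $(1+\alpha_j+\rho_j)\,dx$ becomes a multiple of arc length. By (1.2), this preserves $\int\alpha_j$ and $\int\rho_j$, and the new weights are uniformly bounded. Thus $f_j$ is bounded in $L^2$ and $u_j$ in $H^1$, so $F$ passes to weak limits. For a weak limit of the weights we obtain $k(\beta)\le N(\beta;S^1)$ and $\int\sqrt{\alpha\rho}\le2\pi$. Lemma 4 finishes this case. From now on, $m\ge2$.

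*Step 1. The limiting weights.* Let $\mu_j$ be the measure of Lemma 2 plus the area measure, so $\mu_j(S^m)\le C$. Let $\delta$ run through a sequence of numbers less than $|S^m|/2$ tending to $0$. For each $\delta$, cover almost all of $S^m$, as in Lemma 3, by balls $U_{j,i}$, $1\le i\le I_\delta$, with $\mu_j(U_{j,i})\le\delta$. They are smaller than hemispheres and fall into $C$ disjoint families. We may assume that $I_\delta$ and the division into families do not depend on $j$.

We now have countably many sequences of balls, indexed by $(\delta,i)$. We may assume that their centers and radii converge. For any two sequences, we may also assume that the ratios of the radii, and the ratio of the distance between the centers to either radius, converge in $[0,\infty]$. Call the two sequences equivalent if all these limits are finite.

The sequences whose radii do not tend to zero form one class, labeled $0$. For this class put $M_0=S^m$, $t_j=1$ and $\Phi_j=\mathrm{id}$. For any other class $\ell$, choose a representative with centers $x_j$ and radii $t_j$, and put $M_\ell=\mathbb R^m$ and $\Phi_j(y)=\exp_{x_j}(t_jy)$. In each class, transform $G_j$ and $z_j$ by (1.2) with $\kappa^2=\alpha_j[t_j^m]$.

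On compact sets, up to distortions tending to $1$, the rearrangements of $\tilde\alpha_j$ and $\tilde\rho_j$ are dominated by
$$\hat\alpha_j(s)=\frac{\alpha_j^*(t_j^ms)}{\alpha_j^{**}(t_j^m)},\qquad\hat\rho_j(s)=t_j^2\,\alpha_j^{**}(t_j^m)\,\rho_j^*(t_j^ms).$$
These satisfy $\int_0^1\hat\alpha_j=1$ and $\int(\hat\alpha_j^{**}\hat\rho_j)^{m/2}\le C_0$. Since $\hat\alpha_j^{**}\ge1$ on $(0,1)$, the functions $\tilde\alpha_j$ and $\tilde\rho_j$ are bounded in $L^1_{\rm loc}$ and $L^{m/2}_{\rm loc}$ respectively. We may assume that $\tilde G_j$ and $\tilde\rho_j$ converge weakly as measures. Call the class *active* if the limits of $\tilde\alpha_j$ and $\tilde\rho_j$ are both nonzero.

In an active class, $\int_0^1\hat\rho_j$ is bounded below. Chebyshev's inequality for monotone functions then gives $\int_0^1\hat\alpha_j^{**}\le C$, with $C$ depending on the class. Hence $\int_0^s\hat\alpha_j\le C/\ln(1/s)$. So $\tilde\alpha_j$ is locally uniformly integrable, and so is $|\tilde b_j|\le(\tilde\alpha_j\tilde\rho_j)^{1/2}$. Only the entry $R$ of the limit can have a singular part, and only if $m=2$. We delete its atoms and call the resulting weight $G^\ell$. Lower semicontinuity and scaling give
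$$\mathcal M(G^\ell;U)\le\liminf_j\mu_j(\Phi_jU)\qquad(U\Subset M_\ell).\tag{3.2}$$

Consider finitely many active classes. Remove from each $M_\ell$ the finitely many points at which the smaller classes among them concentrate. Compact subsets of the remaining spaces have pairwise disjoint images in $S^m$ for large $j$. We claim that, with sums taken over all active classes,
$$\sum_\ell\mathcal M(G^\ell;M_\ell)\le C,\qquad\sum_\ell\int_{M_\ell}(\alpha^\ell\rho_a^\ell)^{m/2}\le|S^m|.\tag{3.3}$$
The first inequality follows from (3.2) and this disjointness, since there are no atoms.

For the second, let $P_i\subset S^m$ be disjoint sets of positive measure. For any measurable sets $X,Y$ we have $\sum|P_i|^{-1}|P_i\cap X||P_i\cap Y|\le\min\{|X|,|Y|\}$. Jensen's inequality and integration over level sets therefore give
$$\sum_i|P_i|\big((\alpha_j)_{P_i}(\rho_j)_{P_i}\big)^{m/2}\le\sum_i\frac1{|P_i|}\int_{P_i}\alpha_j^{m/2}\int_{P_i}\rho_j^{m/2}\le\int(\alpha_j^*\rho_j^*)^{m/2}\le|S^m|.$$
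Apply this to the images of finitely many disjoint small coordinate cubes in the punctured spaces, and let $j\to\infty$. Then refine the cubes. Lebesgue differentiation and Fatou's lemma prove (3.3).

*Step 2. The limiting pairs.* By (1.1), (1.6) and (1.3), the functions $\tilde u_j$ are bounded in $BV_{\rm loc}(M_\ell)$. The functions $\tilde f_j$ are bounded in $L^1_{\rm loc}$, and in an active class they are locally uniformly integrable. So in active classes we may assume, for every $a$, that $\tilde u_j\to u^\ell$ strongly and $\tilde f_j\to f^\ell$ weakly in $L^1_{\rm loc}$.

The energy is lower semicontinuous. Deleting atoms of the weight does not change it, because $\nabla u^\ell$ has no atoms when $m\ge2$. Put $v^0=u^0$, and $v^\ell=u^\ell-u^\ell(\infty)$ for $\ell\ne0$. Then $z^\ell(a)=(f^\ell,v^\ell)$ is a pair for $G^\ell$, linear in $a$. The disjointness in Step 1 gives
$$\sum_\ell E(z^\ell(a))\le|a|^2.\tag{3.4}$$
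Define
$$H(a)=\sum_i\beta_ia_i^2-\sum_\ell F(z^\ell(a)).$$
The last series converges absolutely by (1.5), (3.3) and (3.4).

*Step 3. The form $H$ is Hilbert–Schmidt.* Restrict $a$ to $\mathbb R^k$ and fix $\delta$. We drop the index $j$ from the balls and functions. Put $V_i=U_i\setminus\bigcup_{i'<i}U_{i'}$, and let $TU_i$ be the concentric ball with $T$ times the radius. By (1.5),
$$F(z_j(a))=\sum_i(u_{U_i}-u_{TU_i})\int_{V_i}f+H_j(a)+O(\delta^{1/m}|a|^2),\tag{3.5}$$
where
$$H_j(a)=\sum_iu_{TU_i}\int_{V_i}f.$$

In the coordinates of a class $\ell$, we may assume that $U_i$ converges locally to an open set $U_i^\ell$. This set is a ball if $U_i$ belongs to the class $\ell$, in which case we write $i\in\ell$. Otherwise it is empty, a half-space, or $\mathbb R^m$. The sets $U_i^\ell$ fall into $C$ disjoint families, and the corresponding sets $V_i^\ell$ partition almost all of $M_\ell$. If $\ell$ is active, (3.2) gives $\mathcal M(G^\ell;U_i^\ell)\le\delta$. Recall that the mean in (1.5) is zero on unbounded domains. Hence
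$$F(z^\ell(a))=\sum_{i\in\ell}(v^\ell)_{U_i^\ell}\int_{V_i^\ell}f^\ell+O\big(\delta^{1/m}E(z^\ell(a))\big).\tag{3.6}$$
This holds also when the sum is empty.

Now let $j\to\infty$ and then $T\to\infty$ in the $i$th term of the sum in (3.5), using the coordinates of the class of $U_i$. If that class is active, the limit is the corresponding term of (3.6). If it is not, then $\tilde f_j$ or $\nabla\tilde u_j$ tends to $0$ in $L^1_{\rm loc}$ while the other stays bounded, and the limit is $0$. Summing (3.6) over $\ell$ and using (3.4), we find
$$\limsup_{T\to\infty}\limsup_{j\to\infty}\|H-H_j\|\le C\delta^{1/m}\tag{3.7}$$
in the operator norm on $\mathbb R^k$.

It remains to estimate $H_j$. Put $s_i=|U_i|$, and let $\mathcal R$ be the function $\mathcal R_{S^m}$ for $G_j$. For large $T$ and then large $j$, the functional $a\mapsto u_{TU_i}$ has squared norm at most $C\mathcal R(T^ms_i)$. Indeed, it vanishes in class $0$, and in the other classes we apply (1.6). By (1.1),
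$$\sum_i\Big(\int_{V_i}f\Big)^2\Big/\int_{V_i}\alpha\le|a|^2.$$
Evaluating the first factor of $H_j$ on an orthonormal basis and using the Schwarz inequality, we obtain
$$\|H_j\|_{HS}^2\le C\sum_i\mathcal R(T^ms_i)\int_{V_i}\alpha.\tag{3.8}$$

If $m\ge3$, then (1.3) and (1.4) bound the right side by $CI_\delta T^{2-m}$.

If $m=2$, put $g(s)=\int_s^\infty\rho^*(\tau)\,d\tau/\tau$. Splitting the integral defining $\mathcal R$ at $I_\delta s$ gives
$$\mathcal R(T^2s)\le I_\delta T^{-2}\rho^{**}(s)+g(I_\delta s).$$
By (1.3), the first term contributes at most $CI_\delta^2T^{-2}$ to (3.8). The sets $V_i$ with $I_\delta s_i<s$ have total area at most $s$. So the function $\sum g(I_\delta s_i)1_{V_i}$ has rearrangement at most $g$, and the second term contributes at most
$$C\int\alpha^*g=C\int\alpha^{**}\rho^*\le C.$$

In both cases $\|H_j\|_{HS}\le C$ for large $T$ and $j$, with $C$ independent of $k$ and $\delta$. Letting $\delta\to0$ in (3.7), and then $k\to\infty$, we conclude that $H$ is Hilbert–Schmidt.

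*Step 4. Conclusion.* Fix $\varepsilon\in(0,1)$. By (3.4), every nonzero $a\in\mathbb R^{k(\beta)}$ satisfies
$$0<\sum_i(\beta_i-\beta)a_i^2\le\sum_\ell\big(F-(1-\varepsilon)\beta E\big)(z^\ell(a))+\big(H(a)-\varepsilon\beta|a|^2\big).$$
The fixed Hilbert–Schmidt form $H$ has $o(\beta^{-2})$ eigenvalues above $\varepsilon\beta$. Therefore
$$k(\beta)\le\sum_\ell N((1-\varepsilon)\beta;M_\ell)+o(\beta^{-2}).$$
Multiply by $\beta^m$. By Lemma 3(a) and (3.3), the terms with $\ell\ne0$ have a summable majorant independent of $\beta$. Lemma 4 and (3.3) now give
$$\limsup_{\beta\to0}\beta^mk(\beta)\le\frac{c_m}{(1-\varepsilon)^{m}}\sum_\ell\int(\alpha^\ell\rho_a^\ell)^{m/2}\le\frac{c_m|S^m|}{(1-\varepsilon)^{m}}.$$
Let $\varepsilon\to0$. $\square$

## 4. $L$-harmonic functions

We return to the operator $L$ and to the constant $W_\infty$ defined by (0.3).

THEOREM 6. *Suppose that $L$ satisfies (0.1), that $\int_{B(r)}\Lambda=O(r^\gamma)$ for some $\gamma\ge0$, and that $W_\infty<\infty$. Then for all $d\ge0$,*
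$$h_d(L)\le1+CW_\infty(d+\gamma)^{n-1},\tag{4.1}$$
*where $C$ depends only on $n$, and on $\varepsilon_0$ if $n=3$. As $d\to\infty$,*
$$\sum_{i=1}^dh_i(L)\le W_\infty\frac2{n!}d^n+o(d^n).\tag{4.2}$$
*Moreover,*
$$\liminf_{d\to\infty}\frac{h_d(L)}{d^{n-1}}\le\frac{2W_\infty}{(n-1)!},\qquad\limsup_{d\to\infty}\frac{h_d(L)}{d^{n-1}}\le\Big(\frac n{n-1}\Big)^{n-1}\frac{2W_\infty}{(n-1)!}.\tag{4.3}$$

*Proof.* Put $D_t(u)=\int_{B(t)}A\nabla u\cdot\nabla u$. Testing the equation with $\chi^2u$ and using (0.1) gives
$$D_r(u)\le4r^{-2}\int_{B(2r)}\Lambda u^2=O(r^{2d+\gamma})\qquad(u\in\mathcal H_d(L)).\tag{4.4}$$

For $\theta\in S^m$, set
$$v(\theta)=u(t\theta),\qquad\xi(\theta)=t\nabla u(t\theta),\qquad f(\theta)=A(t\theta)\xi\cdot\theta.$$
Testing with $\chi(|x|)$ and $\chi(|x|)u$, and differentiating $D_t$, we find for almost every $t$ that
$$\int_{S^m}f=0,\qquad D_t(u)=t^{n-2}\int_{S^m}fv,\qquad tD_t'(u)=t^{n-2}\int_{S^m}A\xi\cdot\xi.$$
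Let $A_0=\frac12(A+A^T)$, evaluated at $t\theta$. Define a weight $G_t$ on $S^m$ by the quadratic form
$$(\phi,X)\mapsto A_0^{-1}(\phi A^T\theta+X)\cdot(\phi A^T\theta+X).$$
By (0.1), its entries satisfy
$$\alpha=\sup_{\eta\ne0}\frac{(A\eta\cdot\theta)^2}{A\eta\cdot\eta}\le\Lambda,\qquad\rho\le\lambda^{-1}.$$
Since $f\phi+\nabla v\cdot X=\xi\cdot(\phi A^T\theta+X)$, the centered pair $z=(f,v-v_{S^m})$ satisfies
$$F(z)=t^{2-n}D_t(u),\qquad E(z)\le t^{2-n}\,tD_t'(u).\tag{4.5}$$

Replacing $(\alpha,b,R)$ by $(\kappa_1^2\alpha,\kappa_1\kappa_2b,\kappa_2^2R)$ multiplies each $\beta_i$ by $\kappa_1\kappa_2$. When $W(t)<\infty$, the definition of $W$ and (1.8) show that such a scaling, with $\kappa_1\kappa_2=W(t)^{-1/m}$, turns $G_t$ into a normalized weight $\hat G_t$. The constant $C_0$ depends only on $n$ and $\varepsilon_0$.

Let $u_1,\dots,u_k$ be solutions of polynomial growth which are independent modulo constants, and put $d_i=\inf\{d:u_i\in\mathcal H_d(L)\}$. On their span, $D_t$ is positive definite for all $t$ beyond some $t_0$. Let $e_{1,k}(t)\le\dots\le e_{k,k}(t)$ be the eigenvalues of $tD_t'$ with respect to $D_t$. We set them equal to $\infty$ when $D_t$ is degenerate. By (4.5) and the max–min principle,
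$$e_{i,k}(t)\ge W(t)^{-1/m}\beta_i(\hat G_t)^{-1}\tag{4.6}$$
for almost every $t$ with $W(t)<\infty$. On the other hand, $t(\ln\det D_t)'=\sum_ie_{i,k}(t)$. Hadamard's inequality and (4.4) therefore give
$$\limsup_{r\to\infty}\frac1{\ln r}\int_{t_0}^r\sum_{i=1}^ke_{i,k}(t)\,\frac{dt}t\le\sum_{i=1}^k(2d_i+\gamma).\tag{4.7}$$
If all $u_i$ lie in $\mathcal H_d(L)$, then (3.1), (4.6) and (4.7) give $W_\infty^{-1/m}k^{1+1/m}\le Ck(d+\gamma)$. This proves (4.1).

We may now assume that $h_d(L)$ is unbounded in $d$. Choose a sequence $1,u_1,u_2,\dots$ such that each $\mathcal H_d(L)$ has an initial segment as a basis. When $W(t)<\infty$, define
$$\sigma_i(t)=W(t)^{1/m}\inf_{k\ge i}e_{i,k}(t).$$
After a null set is removed, $\sigma(t)=(\sigma_i(t))_{i\ge1}$ is a measurable map into the compact metrizable space $[0,\infty]^{\mathbb N}$, and $\sigma_i(t)\ge\beta_i(\hat G_t)^{-1}$. Let $\Sigma$ be the closure of its range. If $\sigma(t_j)\to\sigma$, then along a subsequence all the numbers $\beta_i(\hat G_{t_j})$ converge. Proposition 5 shows that
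$$\liminf_{i\to\infty}i^{-1/m}\sigma_i\ge2\Big(\frac{m!}2\Big)^{1/m}\qquad\text{for every }\sigma\in\Sigma.\tag{4.8}$$

Choose $r_j\to\infty$ realizing the upper limit in (0.3). Push the measures $W(t)^{-1/m}\,dt/(t\ln r_j)$ on $(1,r_j)$ forward to $\Sigma$. A subsequence converges weakly to a measure $\Pi$ of total mass $W_\infty^{-1/m}$. Test this convergence with $\min\{T,\sigma_1+\dots+\sigma_k\}$, use (4.7), and let $T\to\infty$. This gives
$$\int_\Sigma\sum_{i=1}^k\sigma_i\,d\Pi\le\sum_{i=1}^k(2d_i+\gamma)$$
for every $k$, with the same measure $\Pi$. Divide by $k^{n/m}$. Fatou's lemma and (4.8) yield
$$\sum_{i=1}^kd_i\ge\Big(\frac mn-o(1)\Big)\,\omega\,k^{n/m},\qquad\omega=\Big(\frac{m!}{2W_\infty}\Big)^{1/m}.\tag{4.9}$$
Consequently,
$$\int_0^dh_s(L)\,ds=d+\max_{k\ge0}\Big(kd-\sum_{i=1}^kd_i\Big)\le(1+o(1))\frac{d^n}{n\,\omega^m}.$$
Since $\sum_{i\le d}h_i\le\int_0^{d+1}h_s\,ds$, this proves (4.2). The first inequality of (4.3) follows from (4.2). For the second, take $k=h_d(L)-1$ in (4.9) and note that the left side is at most $kd$. $\square$

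We remark that for symmetric uniformly elliptic $A$, the bound with constant $(\Lambda_\infty/\lambda_\infty)^{(n-1)/2}$ has the same error $O(d^{n-1})$ as (0.2). In that case $b=0$. Put $K_t=\sup_{\partial B(t)}\Lambda/\inf_{\partial B(t)}\lambda$. Then $F>\beta E$ forces $4\beta^2\int|\nabla v|^2<K_t\int v^2$. Hence $e_{i,k}(t)\ge2(\eta_i/K_t)^{1/2}$, where $\eta_i$ is the $i$th nonzero eigenvalue of $S^m$. Since $\eta_i^{1/2}=(m!\,i/2)^{1/m}+O(1)$, (4.7) gives the corresponding form of (4.9) with error $O(k)$.

COROLLARY 7. *Let $(n,p,q)$ satisfy (0.5), and let $L$ satisfy (0.1) with $K_{p,q}<\infty$. Then $h_d(L)\le C(n,p)K_{p,q}^{(n-1)/2}(1+d)^{n-1}$ for all $d\ge0$, and*
$$\sum_{i=1}^dh_i(L)\le K_{p,q}^{\frac{n-1}2}\,\frac2{n!}\,d^n+o(d^n).$$
*For every $K\ge1$, equality holds for some operator with $K_{p,q}=K$.*

*Proof.* The mean of $\lambda^{-1}$ over $B(r)$ is at least $cr^{-n}$ for $r\ge1$. Hence $\int_{B(r)}\Lambda=O(r^{2n})$.

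Let $K(t)\ge1$ be the product of the normalized $L^p$ norm of $\Lambda$ and the normalized $L^q$ norm of $\lambda^{-1}$ on $\partial B(t)$. Hölder's inequality gives $W(t)\le K(t)^{m/2}$. For $n=3$ we use here that $p>1$, take $\varepsilon_0=1-1/p$, and apply Hardy's inequality to $\bar\Lambda_t$.

Let $\pi_r$ be the probability measure $nr^{-n}t^{n-1}dt$ on $(0,r)$. The Schwarz and Hölder inequalities give $\int K(t)^{1/2}d\pi_r\le K_{p,q}^{1/2}+o(1)$. By Jensen's inequality, $\int K(t)^{-1/2}d\pi_r\ge K_{p,q}^{-1/2}-o(1)$. Integrating against $dr/r$ over $(1,T)$, we get
$$\big(K_{p,q}^{-1/2}-o(1)\big)\ln T\le1+\int_1^TK(t)^{-1/2}\,\frac{dt}t.$$
Thus $W_\infty\le K_{p,q}^{m/2}$, and Theorem 6 applies.

For equality, take $A=I+(K-1)\,\theta\otimes\theta$ with $\theta=x/|x|$. Each spherical harmonic $Y$ of degree $l$ gives a solution $|x|^aY(\theta)$, where $a\ge0$ and $Ka(a+n-2)=l(l+n-2)$. Hence $h_d(L)\ge(1-o(1))K^{m/2}\frac2{m!}d^m$. $\square$

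## 5. Extremal operators

We first show that Theorem 6 determines the best bound for prescribed distributions.

THEOREM 8. *Let $n\ge3$. Let $\Lambda^\downarrow\ge1$ be nonincreasing and $0<\lambda^\uparrow\le1$ nondecreasing on $(0,1)$, with $\Lambda^\downarrow$ and $1/\lambda^\uparrow$ integrable. Put $\bar\Lambda(s)=s^{-1}\int_0^s\Lambda^\downarrow$. Among the operators satisfying (0.1) with $\Lambda_t^\downarrow=\Lambda^\downarrow$ and $\lambda_t^\uparrow=\lambda^\uparrow$ for all $t$,*
$$\max_L\ \limsup_{d\to\infty}\frac{n!}{2d^n}\sum_{i=1}^dh_i(L)=\begin{cases}\displaystyle\int_0^1(\Lambda^\downarrow/\lambda^\uparrow)^{\frac{n-1}2}&\text{if }\displaystyle\int_0^1(\bar\Lambda/\lambda^\uparrow)^{\frac{n-1}2}<\infty,\\[2mm] \infty&\text{otherwise.}\end{cases}$$
*For $n\ge4$, the two integrals are finite or infinite together.*

*Proof.* The last assertion is (1.8). The upper bound is Theorem 6, with $\varepsilon_0$ small if $n=3$.

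For the lower bounds, let $\tau:S^m\to(0,1)$ carry normalized area to Lebesgue measure. Put $\Lambda=\Lambda^\downarrow\circ\tau$ and $\lambda=\lambda^\uparrow\circ\tau$, and define
$$A(t\theta)=\Lambda(\theta)\,\theta\otimes\theta+\lambda(\theta)(I-\theta\otimes\theta).$$
The form $\int\lambda|\nabla v|^2$, on the functions in $W^{1,1}\cap L^2(\Lambda)$ for which it is finite, is closed and densely defined in $L^2(S^m,\Lambda)$. Write its self-adjoint operator as $P(P+n-2)$ with $P\ge0$.

Let $v$ lie in the spectral subspace of $P$ for $[0,d]$. Then $u(t\theta)=(t^Pv)(\theta)$ belongs to $\mathcal X$ and has growth at most $d$. For compactly supported $\varphi\in\mathcal X$,
$$\int A\nabla u\cdot\nabla\varphi=\int_0^\infty\frac d{dt}\big\langle t^{n-2+P}Pv,\ \varphi(t\,\cdot)\big\rangle_{L^2(\Lambda)}\,dt=0,$$
because finite energy implies $\|\varphi(t\,\cdot)\|_{L^2(\Lambda)}=O(t^{1-n/2})$ as $t\to0$. So $h_d(L)$ is at least the dimension of any space of functions on which
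$$\int_{S^m}\lambda|\nabla v|^2\le d^2\int_{S^m}\Lambda v^2.\tag{5.1}$$

First let $\tau(\theta)$ be the normalized area of the cap about the north pole whose boundary contains $\theta$. On the zone $\{s<\tau<s'\}$ we have $\Lambda\ge\Lambda^\downarrow(s')$ and $\lambda\le\lambda^\uparrow(s')$. Apply Weyl's law for the Dirichlet problem on finitely many disjoint zones, and then refine the zones. This gives
$$\liminf_{d\to\infty}d^{-m}h_d(L)\ge\frac2{m!}\int_0^1(\Lambda^\downarrow/\lambda^\uparrow)^{m/2},$$
whether or not the integral is finite.

The only remaining case is $n=3$ with $\int\bar\Lambda/\lambda^\uparrow=\infty$. Put
$$g(s)=\int_s^1\frac{dy}{y\,\lambda^\uparrow(y)},$$
so that $\int\Lambda^\downarrow g=\infty$. Define $s_k$ by $g(s_k)=2^k$, and put $x_k=2^k\int_{s_{k+1}}^{s_k}\Lambda^\downarrow$. Then $s_k\le C2^{-k}$ and $\sum x_k=\infty$.

Keep only the sufficiently large $k$ of one parity, chosen so that the series still diverges. Divide these indices into finite groups such that $\sum x_k\ge j$ over the $j$th group. Choose $\eta_j\ge j$ with $\eta_jx_k\ge1$ throughout that group, and put $N_k=\lceil\eta_jx_k\rceil$.

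For each retained $k$, take $N_k$ disjoint caps of normalized area $s_{k-1}/N_k$. They fit in a cap of radius $C\sqrt{s_{k-1}}$, so all the caps can be placed disjointly in $S^2$. On each such cap, let $y(\theta)$ be $N_k$ times the normalized area of the concentric cap through $\theta$. Set $\tau=y$ where $s_{k+1}<y<s_{k-1}$. These intervals are disjoint for different retained $k$, so $\tau$ extends to a measure preserving map on $S^2$.

On each cap take $v=\min\{1,\,2^{1-k}g(y)-1\}$, extended by zero. The squared length of a circle on $S^2$ is at most $4\pi$ times the area it encloses. Hence
$$\int\lambda|\nabla v|^2\le C4^{-k}\int_{s_k}^{s_{k-1}}\lambda^\uparrow(y)\,y\,g'(y)^2dy\le C2^{-k},\qquad\int\Lambda v^2\ge\frac{2^{-k}x_k}{N_k}.$$
The $j$th group thus supplies at least $j\eta_j$ disjointly supported functions satisfying (5.1) with $d^2=C\eta_j$. So $d^{-2}h_d(L)$ has infinite upper limit. By monotonicity of $h_d$, so does $d^{-3}\sum_{i\le d}h_i(L)$. $\square$

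Finally, we show that the range (0.5) is exact. The examples consist of conducting tubes in insulating sleeves, the geometry used for the local counterexamples of [A-A-K-T].

THEOREM 9. *Let $1\le p,q\le\infty$, and suppose that (0.5) fails. Then there is a positive function $a$, with $a$ and $a^{-1}$ locally bounded, such that $L=\operatorname{div}(a\nabla)$ has $K_{p,q}=1$ and an infinite-dimensional space of bounded solutions.*

*Proof.* Necessarily $m\ge2$. Choose the centers $\theta_k$ of infinitely many disjoint caps in $S^m$, and radii $r_k$ increasing rapidly to infinity. Write $t=|x|$, and let $\varrho_k$ be the spherical distance from $x/|x|$ to $\theta_k$. For a function $\epsilon(t)$ specified below, define the tubes
$$T_k=\{t>r_k,\ \varrho_k<\epsilon(t)\}.$$
Let $\chi(s)=\min\{1,(2-s)_+\}$. We set $a=1$ wherever it is not otherwise specified.

Suppose first that $\frac1p+\frac1q>\frac2m$. Choose $b_1\in[0,m/p)$ and $b_2\in[0,m/q)$ with $b_1+b_2>2$, taking the value $0$ when the corresponding exponent is infinite. Choose $\kappa>0$ with
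$$\kappa(m-b_1)<m-1<\kappa(m-2+b_2),$$
and let $\epsilon=t^{-\kappa}$. Put $a=\epsilon^{-b_1}$ on $T_k$ and $a=\epsilon^{b_2}$ on $\{t>r_k,\ \epsilon<\varrho_k<2\epsilon\}$. Let $\psi_k=\chi(\varrho_k/\epsilon)$.

If instead $(n,p,q)=(3,1,\infty)$, let $\epsilon=e^{-t^2}$. Put $a=t^{-1/2}\epsilon^{-2}$ on $T_k$, and let $\psi_k=\chi(3+2t^{-2}\ln\varrho_k)$.

In both cases, multiply $\psi_k$ by $\min\{1,(t-r_k)_+\}$. When the exponents are finite, the contribution of each tube and sleeve to the spherical means of $a^p$ and $a^{-q}$ tends to $0$. If $p=\infty$ then $a\le1$, and if $q=\infty$ then $a\ge1$. So if the $r_k$ increase fast enough, then $K_{p,q}=1$ and the $\psi_k$ have disjoint supports.

Let $a_T(t)$ be the value of $a$ in the tubes. We have
$$\int a|\nabla\psi_k|^2<\infty,\qquad\int_1^\infty\frac{dt}{a_T(t)\,(t\epsilon)^m}<\infty.\tag{5.2}$$
Indeed, in the first case the two radial integrands are $O(t^{m-2-\kappa(m-2+b_2)})$ and $t^{-m+\kappa(m-b_1)}$. In the second case they are $O(t^{-2})$ and $t^{-3/2}$.

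For a function $w$ and $t>r_l$, let $m_l(w;t)$ be the mean of $w(t\exp_{\theta_l}(\epsilon(t)y))$ over $|y|<1$. For fixed $y$, these points trace a curve of bounded speed in $T_l$. If $w\in H^1$ has compact support, integration along these curves gives
$$m_l(w;t)^2\le C\int a|\nabla w|^2\int_t^\infty\frac{ds}{a_T(s)\,(s\epsilon(s))^m}.\tag{5.3}$$

Solve $Lu_{k,r}=0$ in $B(r)$ with boundary values $\psi_k$. Then $0\le u_{k,r}\le1$, and the function $\psi_k-u_{k,r}$, extended by zero, has energy at most that of $\psi_k$. As $r\to\infty$ along a sequence, $u_{k,r}$ converges locally uniformly to a bounded $L$-harmonic function $u_k$. By (5.2) and (5.3), $m_l(u_k;t)\to\delta_{kl}$ as $t\to\infty$. Hence the $u_k$ are linearly independent. $\square$
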